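\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\hB}{\hat B}
\newcommand{\hL}{\hat L}
\newcommand{\cyc}{\sum_{\rm cyc}}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\done}[1]{\par\hfill #1 is proved.\medskip}

\begin{document}

\title{The averaging of multi-dimensional Poisson brackets
without first integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Hamiltonian structure of the Whitham equations for
multi-phase solutions, with or without pseudo-phases, in any number of
spatial dimensions. The known procedures for averaging a general local
Poisson bracket require a supply of commuting local first integrals.
We show that these integrals can be dispensed with. The averaged bracket
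is expressed through the Hamiltonian operator and the left eigen-vectors
which define the Whitham system, and it satisfies the Jacobi identity
under the usual solvability condition on a dense set of parameters.
When the integrals exist, it coincides with the bracket of Dubrovin,
Novikov and Maltsev. We apply the construction to systems which have
only two analytic local integrals, while the earlier procedures would
need arbitrarily many.
\end{abstract}

\section{Introduction. First integrals in the Whitham method.}

This paper concerns the Hamiltonian structure of the Whitham equations
for systems with few conservation laws. We start from a system in $d$
spatial dimensions
\begin{equation}\label{syst}
\varphi_t = F \equiv \hB E, \qquad E = \frac{\delta H}{\delta\varphi},
\qquad H = \int P_H(\varphi,\varphi_x,\dots)\, d^dx ,
\end{equation}
where $\varphi=(\varphi^1,\dots,\varphi^n)$ and
\begin{equation}\label{oper}
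\hB = \sum_{l_1,\dots,l_d} B_{(l_1,\dots,l_d)}(\varphi,\varphi_x,\dots)\,
\partial_{x^1}^{l_1}\cdots\partial_{x^d}^{l_d}
\end{equation}
is the operator of a local Poisson bracket.

Following Maltsev \cite{Pseudo}, we allow pseudo-phases. The fields are
split as $\varphi=(\rho,\phi)$, where $\phi$ has $n_2\ge0$ components.
A smooth function of $\varphi$ and finitely many of its derivatives is
called {\it invariant} if it does not change under constant shifts of
$\phi$. The density $P_H$ and the coefficients of $\hB$ are assumed to
be invariant.

We treat $m$ ordinary phases and $n_2$ pseudo-phases together. Put
$M=m+n_2$ and $\theta=(\theta^1,\dots,\theta^M)$. A {\it family}
$\Lambda$ is given by a smooth function
$$\Phi(\theta;k,U) = \left(R,\ \Psi^1+\theta^{m+1},\ \dots,\
\Psi^{n_2}+\theta^{m+n_2}\right),$$
where $R$ and $\Psi^j$ depend only on the parameters and on
$(\theta^1,\dots,\theta^m)\in\mathbb T^m$. The parameters are the wave
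numbers $k^a_q$ ($a=1,\dots,M$, $q=1,\dots,d$) and further variables
$U^\gamma$ ($\gamma=1,\dots,M+s$); they range over an open set. We write
$\partial_a=\partial/\partial\theta^a$ and assume that the functions
$e_a=\partial_a\Phi$ are linearly independent. Every function of
$\theta$ other than $\Phi$ will be a smooth function on $\mathbb T^m$,
and $\av{\dots}$ denotes its mean value. Repeated indices are summed.

The subscript $0$ denotes the substitution $\varphi\to\Phi$,
$\partial_{x^q}\to k^a_q\partial_a$. The functions
$\Phi(k_qx^q+\omega t+\theta_0;k,U)$ solve (\ref{syst}) if
\begin{equation}\label{profile}
\omega^a(k,U)\, e_a = \hB_0E_0 .
\end{equation}
In this case we call $\Lambda$ a family of solutions. In the notation of
\cite{Pseudo}, $k^{m+j}_q=p^j_q$ and $\omega^{m+j}=\Omega^j$. Let
$\hL=\omega^a\partial_a-F'_0$ be the linearization of (\ref{profile}),
where the prime denotes the Fr\'echet derivative. We recall the
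regularity condition of \cite{Pseudo}.

\stat{Definition 1.1}{A family of solutions is complete regular if:

1) one can take $U=(\omega^1,\dots,\omega^M,n^1,\dots,n^s)$;

2) the functions $e_a$, $\Phi_{n^l}$ are linearly independent, and every
kernel vector of $\hL$ depending smoothly on the parameters is a linear
combination of them;

3) the kernel vectors of $\hL^\dagger$ depending smoothly on the
parameters (the regular left eigen-vectors) are the linear combinations
of $M+s$ linearly independent ones $\kappa^{(\gamma)}$.}

In the Whitham method \cite{Whitham,Luke} one puts $X=\epsilon x$,
$T=\epsilon t$ and substitutes
\begin{equation}\label{ansatz}
\varphi=\Phi\left(\theta+S(X,T)/\epsilon;\ S_X,\ U(X,T)\right)
\end{equation}
into $\epsilon\varphi_T-F$. The {\it regular Whitham system} consists of
the equations $S^a_T=\omega^a$, which cancel the term of order zero, and
of the conditions that the term of order $\epsilon$ be orthogonal to all
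$\kappa^{(\gamma)}$. The coefficient of $U_T$ in these conditions is the
matrix $\av{\kappa^{(\gamma)}\cdot\Phi_{U^\sigma}}$. We call the Whitham
system {\it evolutionary} if this matrix is invertible.

If (\ref{syst}) has a local Lagrangian, Whitham's averaged Lagrangian
\cite{Whitham} gives a variational structure for the modulation
equations. For a general local Poisson bracket the corresponding
construction is due to Dubrovin and Novikov \cite{DN1,DN2}; the two
methods are compared in \cite{MalPav}. The Dubrovin--Novikov procedure
uses commuting local first integrals $I^\gamma=\int P^\gamma\,d^dx$. The
brackets of their densities have the form
$$\{P^\gamma(x),P^\sigma(y)\}=
\left(\partial_{x^q}Q^{\gamma\sigma q}\right)\delta(x-y)
+A^{\gamma\sigma q}\,\delta_{x^q}(x-y)+\dots,$$
where the dots contain higher derivatives of the delta-function. For
$U^\gamma=\av{P^\gamma_0}$ one puts
\begin{equation}\label{DN}
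\{U^\gamma(X),U^\sigma(Y)\}=\av{A_0^{\gamma\sigma q}}\,\delta_{X^q}(X-Y)
+\av{Q_0^{\gamma\sigma q}}_{X^q}\,\delta(X-Y).
\end{equation}
For $d=1$ the Jacobi identity was proved by Maltsev \cite{Izv,Sigma}.
He also showed that resonances do no harm, provided certain linear
equations with the operator $\hB_0$ are solvable on a dense set of
parameters.

The procedure was extended to $d>1$ in \cite{MultiD}, where one integral
is needed for each parameter of the family, that is, $M(d+1)+s$
integrals. Theorem 2.1 of \cite{Pseudo} reduces this number to
$m(d+1)+n_2+s$ by means of pseudo-phases. In \cite{Minimal}, where all
phases are ordinary, it is reduced to $M+s$. To our knowledge this is
the smallest number reached so far for a general local bracket.
Canonical forms of the resulting brackets are studied in \cite{Canon}.
For one-phase waves of a class of systems with a constant Hamiltonian
operator, see also \cite{BMR}.

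Even $M+s$ integrals are often unavailable. The annihilators of a local
bracket need not be local functionals, and a non-integrable system may
have no local integrals except the energy and the momentum.

Here we show that no first integrals are needed. The construction uses
only $M+s$ covectors $\kappa^\gamma(\theta;k,U)$ given along $\Lambda$,
which we call a frame. They need not be gradients of any conserved
functionals. Our results are as follows.

1) A frame determines an explicit bracket (\ref{bracket}). This bracket
satisfies the Jacobi identity, depends only on $\hB$ and $\Lambda$, and
gives a Hamiltonian structure for the Whitham system (Theorem 2.1).

2) For a complete regular family, under a non-degeneracy condition, the
regular left eigen-vectors themselves form the frame (Proposition 2.1).

3) Theorem 2.1 of \cite{Pseudo} is a special case, and the minimal sets
of integrals of \cite{Minimal} also give frames (Proposition 2.2).

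4) There are systems with $M=1$ and any $s\ge2$ which satisfy all our
hypotheses and have only two local integrals with analytic densities
(Section 3).

We keep the solvability condition on a dense set. As in the papers cited
above, expansions in $\epsilon$ are formal, and we make no claim about
the approximation of exact solutions.

The extended space of fields $\varphi(\theta,X)$, the view of averaging
as a Dirac restriction, and the use of a dense set of parameters are
Maltsev's \cite{Izv,Sigma,MultiD}. Working with covectors along a
submanifold instead of functionals is the idea of Courant's restriction
of Dirac structures \cite{Courant}. The new steps are Lemma 2.2, which
takes the place of the commutativity of the integrals, and the formula
for the Jacobi defect in Lemma 2.4.

\section{The frames and the bracket averaging.}

We use two standard identities \cite[Ch.~7]{Olver}. Let $\hB'[\xi]$ be
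the derivative of the coefficients of $\hB$ in the direction $\xi$. The
Jacobi identity says that
\begin{equation}\label{jac0}
\cyc w_1\cdot\hB'[\hB w_2]\,w_3 \ \ \mbox{is a total divergence}
\end{equation}
of an expression which is trilinear in the jets of $w_1,w_2,w_3$ and has
invariant coefficients. The Hamiltonian flow preserves the bracket:
\begin{equation}\label{lie}
\hB'[F]=F'\hB+\hB F'^\dagger .
\end{equation}
We also define a bidifferential operator $\Gamma$, by integration by
parts, so that
$$w_1\cdot\hB'[\xi]\,w_2-\Gamma(w_1,w_2)\cdot\xi$$
is a total divergence. All these relations, and the skew-symmetry of
$\hB$, are identities between jets. They remain true when the
$\partial_{x^q}$ are replaced by any commuting derivations.

Since $\hB_0'[e_a]=[\partial_a,\hB_0]$, relations (\ref{profile}) and
(\ref{lie}) give, on a family of solutions,
\begin{equation}\label{LB}
\hL\hB_0+\hB_0\hL^\dagger=0 .
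\end{equation}
Differentiation of (\ref{profile}) gives
\begin{equation}\label{LPhi}
\hL e_a=0,\qquad \hL\Phi_{U^\gamma}=-\omega^a_{U^\gamma}\,e_a .
\end{equation}

\stat{Definition 2.1}{Smooth vector functions
$\kappa^\gamma(\theta;k,U)$, $\gamma=1,\dots,M+s$, form a frame on a
family $\Lambda$ if:

1) for some smooth functions $\omega^{a\gamma}(k,U)$,
\begin{equation}\label{frame}
\av{\kappa^\gamma\cdot\Phi_{U^\sigma}}=\delta^\gamma_\sigma,\qquad
\av{\kappa^\gamma\cdot e_a}=0,\qquad
\hB_0\kappa^\gamma=\omega^{a\gamma}e_a ;
\end{equation}

2) the set $\mathcal M$ of those $(k,U)$ for which
${\rm rk}\,\|\omega^{a\gamma}\|=M$ and the kernel of $\hB_0$ on smooth
functions lies in the span of the $\kappa^\gamma$ is dense.}

The definition involves neither first integrals nor the Hamiltonian. The
next statement shows where frames come from.

\stat{Proposition 2.1}{Let $\Lambda$ be a complete regular family with an
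evolutionary Whitham system. Suppose that there are smooth functions
$v^l(\theta;k,U)$, $l=1,\dots,s$, which form a basis of the kernel of
$\hB_0$ for a dense set of parameters, and that
\begin{equation}\label{det}
\det\|\av{v^l\cdot\Phi_{n^j}}\|\ne0 .
\end{equation}
Then suitable linear combinations of the regular left eigen-vectors form
a frame.}

The $v^l$ are the annihilators of the bracket, and (\ref{det}) says that
they distinguish the additional parameters $n^l$. For $s=0$ we only ask
that $\hB_0$ be injective for a dense set of parameters.

\medskip
Proof. Since the Whitham system is evolutionary, there is a basis
$\kappa^\gamma$ of regular left eigen-vectors satisfying the first
relation in (\ref{frame}). The second relation follows from
$e_a=-\hL\Phi_{\omega^a}$.

By continuity $\hB_0v^l=0$ everywhere, so $\hB_0\hL^\dagger v^l=0$ by
(\ref{LB}). On the dense set, $\hL^\dagger v^l$ is therefore a
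combination of the $v^j$. It is orthogonal to all $\Phi_{n^j}$, because
$\hL\Phi_{n^j}=0$, so it vanishes by (\ref{det}). By continuity
$\hL^\dagger v^l=0$ everywhere. Thus the $v^l$ lie in the span of the
$\kappa^\gamma$, and $\av{v^l\cdot e_a}=0$.

By (\ref{LB}), $\hB_0\kappa^\gamma$ is a kernel vector of $\hL$ which
depends smoothly on the parameters. Hence
$\hB_0\kappa^\gamma=\omega^{a\gamma}e_a+\nu^{j\gamma}\Phi_{n^j}$. Pairing
with $v^l$ and using (\ref{det}), we get $\nu^{j\gamma}=0$. Finally, on
the dense set, $\hB_0$ has an $s$-dimensional kernel inside the
$(M+s)$-dimensional span of the $\kappa^\gamma$. So
${\rm rk}\,\|\omega^{a\gamma}\|=M$ there.
\done{Proposition 2.1}

From now on $\Lambda$ is any family with a frame.

\stat{Lemma 2.1}{1) Let $w(\theta;k,U)$ be smooth, and let $\hB_0w$ be a
linear combination of the $e_a$ for all $(k,U)$. Then
$w=\av{w\cdot\Phi_{U^\gamma}}\,\kappa^\gamma$. In particular, the frame
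is unique.

2) If $\Lambda$ is a family of solutions, then $E_0$ lies in the span of
the frame and $\hL^\dagger\kappa^\gamma=0$.}

Proof. At a point of $\mathcal M$, the rank condition allows us to
subtract from $w$ a combination of the $\kappa^\gamma$ so as to obtain a
kernel vector of $\hB_0$. Hence $w$ lies in the span of the frame, and
(\ref{frame}) determines the coefficients. The resulting formula extends
from $\mathcal M$ by continuity.

By (\ref{profile}), part 1 applies to $w=E_0$. It also applies to
$w=\hL^\dagger\kappa^\gamma$, since
$\hB_0w=-\omega^{a\gamma}\hL e_a=0$. In this case
$\av{w\cdot\Phi_{U^\sigma}}=0$ by (\ref{LPhi}) and (\ref{frame}), so
$w=0$.
\done{Lemma 2.1}

So on a complete regular family the frame is a basis of the regular left
eigen-vectors. For any family of solutions with a frame, we define the
Whitham system by orthogonality to the $\kappa^\gamma$.

Put $\delta_\gamma=\omega^{a\gamma}\partial_a$, so that
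$\hB_0\kappa^\gamma=\delta_\gamma\Phi$, and consider the Koszul brackets
$$\eta^{\gamma\sigma}=\delta_\gamma\kappa^\sigma
-\delta_\sigma\kappa^\gamma+\Gamma_0(\kappa^\sigma,\kappa^\gamma).$$
For gradients of commuting integrals these would vanish because the
integrals commute. In fact they vanish for every frame. Below,
$\partial^*$ denotes a derivative of $\hB_0$ with respect to a parameter
taken with the function $\Phi$ held fixed.

\stat{Lemma 2.2}{We have $\eta^{\gamma\sigma}=0$ and
$\av{\kappa^\sigma\cdot(\partial^*_{k^a_q}\hB_0)\,\kappa^\gamma}=0$.}

Proof. Apply (\ref{jac0}) on the torus to $\kappa^\gamma$,
$\kappa^\sigma$ and an arbitrary function $w$:
$$\av{\kappa^\gamma\cdot\hB_0'[\delta_\sigma\Phi]\,w}
+\av{\kappa^\sigma\cdot\hB_0'[\hB_0w]\,\kappa^\gamma}
+\av{w\cdot\hB_0'[\delta_\gamma\Phi]\,\kappa^\sigma}=0 .$$
Since $\hB_0'[\delta_\gamma\Phi]=[\delta_\gamma,\hB_0]$, the third term
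equals
$$\av{w\cdot\delta_\gamma\delta_\sigma\Phi}
+\av{\hB_0w\cdot\delta_\gamma\kappa^\sigma}.$$
By skew-symmetry, the first term is minus the same expression with
$\gamma$ and $\sigma$ exchanged. The second term is
$\av{\Gamma_0(\kappa^\sigma,\kappa^\gamma)\cdot\hB_0w}$. So
$\av{\eta^{\gamma\sigma}\cdot\hB_0w}=0$ for all $w$, that is,
$\hB_0\eta^{\gamma\sigma}=0$.

Let $\tau$ be any one of the parameters $(k,U)$. From
$\av{\kappa^\sigma\cdot e_a}=0$ we get
$\av{\kappa^\sigma_\tau\cdot e_a}
=\av{\partial_a\kappa^\sigma\cdot\Phi_\tau}$. Differentiating the
identity $\av{\kappa^\sigma\cdot\hB_0\kappa^\gamma}=0$, we then find
\begin{align*}
0&=\av{\kappa^\sigma_\tau\cdot\delta_\gamma\Phi}
-\av{\kappa^\gamma_\tau\cdot\delta_\sigma\Phi}
+\av{\Gamma_0(\kappa^\sigma,\kappa^\gamma)\cdot\Phi_\tau}
+\av{\kappa^\sigma\cdot(\partial_\tau^*\hB_0)\kappa^\gamma}\\
&=\av{\eta^{\gamma\sigma}\cdot\Phi_\tau}
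+\av{\kappa^\sigma\cdot(\partial_\tau^*\hB_0)\kappa^\gamma}.
\end{align*}
If $\tau$ is one of the $U$, the last term is absent, and Lemma 2.1 gives
$\eta^{\gamma\sigma}=0$. Taking $\tau=k^a_q$ gives the second assertion.
\done{Lemma 2.2}

We now pass to slowly varying fields $S^a(X)$, $U^\gamma(X)$, defined on
an open subset of $\mathbb R^d$, and put $k^a_q=\partial_{X^q}S^a$. A
{\it local expression} is a smooth function of $\theta$, $X$ and finitely
many $X$-derivatives of $(k,U)$. We work with formal power series in
$\epsilon$ whose coefficients are local expressions.

After the shift $S/\epsilon$ is removed from the argument in
(\ref{ansatz}), the derivatives $\partial_{x^q}$ become the commuting
derivations
$$D_q=k^a_q(X)\,\partial_a+\epsilon\,\partial_{X^q}.$$
The subscript $\epsilon$ denotes the substitution $\varphi\to\Phi$,
$\partial_{x^q}\to D_q$. In particular,
$$\hB_\epsilon=\hB_0+\epsilon\hB_1+\dots .$$
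Each term of $\hB_1$ contains exactly one $X$-derivative, which acts
either on the argument or on the parameters. We write
$(w_1,w_2)=\int\av{w_1\cdot w_2}\,d^dX$. Total divergences $D_qw^q$ with
compact support do not contribute to such integrals.

Let $V=(V^a,V^\gamma)$ be a variation of $(S,U)$ whose components are
local expressions independent of $\theta$. Let $\partial_V$ be the
derivative along $V$ at fixed $(\theta,X)$, and put
$$\nabla_V=V^a\partial_a+\epsilon\,\partial_V .$$
Then $\epsilon^{-1}\nabla_V\Phi$ is the corresponding variation of the
field (\ref{ansatz}), and
\begin{equation}\label{nablaPhi}
\nabla_V\Phi=V^ae_a+\epsilon\left(\Phi_{k^a_q}\,\partial_{X^q}V^a
+\Phi_{U^\gamma}V^\gamma\right).
\end{equation}
In the commutator $[\nabla_V,D_q]$ the two terms
$\pm\epsilon(\partial_{X^q}V^a)\partial_a$ cancel. Thus we have
\begin{equation}\label{rules}
\begin{gathered}
{}[\nabla_V,D_q]=0,\qquad
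[\nabla_V,\hB_\epsilon]=\hB_\epsilon'[\nabla_V\Phi],\qquad
[\nabla_V,\nabla_W]=\epsilon\nabla_{[V,W]},\\
(\nabla_Vw_1,w_2)+(w_1,\nabla_Vw_2)=\epsilon\,\partial_V(w_1,w_2).
\end{gathered}
\end{equation}

A covector $\lambda=(y_a,f_\gamma)$ acts by
$\lambda(V)=\int(y_aV^a+f_\gamma V^\gamma)\,d^dX$.

\stat{Definition 2.2}{A series $\beta=\beta^0+\epsilon\beta^1+\dots$ is a
lift of $\lambda$ if $\beta^0$ lies in the span of the frame and
\begin{equation}\label{lift}
(\beta,\nabla_V\Phi)=\epsilon\,\lambda(V)+O(\epsilon^2)
\end{equation}
for all compactly supported $V$. Lifts of compactly supported covectors
are taken with compact support.}

Put $b^{\gamma q}_a=\av{\kappa^\gamma\cdot\Phi_{k^a_q}}$. By
(\ref{frame}) and (\ref{nablaPhi}), $\beta$ is a lift of $\lambda$ if and
only if
\begin{equation}\label{lift2}
\beta^0=f_\gamma\kappa^\gamma,\qquad
\av{\beta^1\cdot e_a}=y_a+\partial_{X^q}\big(b^{\gamma q}_af_\gamma\big).
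\end{equation}
Fix smooth functions $\zeta^a(\theta;k,U)$ with
$\av{\zeta^a\cdot e_{a'}}=\delta^a_{a'}$. The {\it standard lift} is the
one in which $\beta^1$ is a combination of the $\zeta^a$ and the higher
terms vanish.

We define the {\it averaged bracket} by
\begin{equation}\label{bracket}
\begin{gathered}
\{S^a(X),S^{a'}(Y)\}=0,\qquad
\{S^a(X),U^\gamma(Y)\}=\omega^{a\gamma}\,\delta(X-Y),\\
\{U^\gamma(X),U^\sigma(Y)\}=\hat P^{\gamma\sigma}\,\delta(X-Y),
\end{gathered}
\end{equation}
where, for a scalar function $f(X)$,
\begin{equation}\label{P}
\hat P^{\gamma\sigma}f=\av{\kappa^\gamma\cdot\hB_1(f\kappa^\sigma)}
-b^{\gamma q}_a\,\partial_{X^q}(\omega^{a\sigma}f)
-\omega^{a\gamma}\,\partial_{X^q}(b^{\sigma q}_af).
\end{equation}
Each term of (\ref{P}) contains exactly one $X$-derivative. So for $d=1$,
in the variables $(k,U)$, the bracket is of hydrodynamic type. It assigns
to a covector $\lambda$ the vector
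\begin{equation}\label{Vlambda}
V_\lambda^a=\omega^{a\gamma}f_\gamma,\qquad
V_\lambda^\gamma=-\omega^{a\gamma}y_a+\hat P^{\gamma\sigma}f_\sigma .
\end{equation}

\stat{Lemma 2.3}{For any lift $\beta_\lambda$ of $\lambda$,
\begin{equation}\label{resid}
\hB_\epsilon\beta_\lambda=\nabla_{V_\lambda}\Phi+\epsilon R_\lambda,
\qquad R_\lambda=r_\lambda+O(\epsilon),\qquad
\av{\kappa^\gamma\cdot r_\lambda}=0 .
\end{equation}
For compactly supported $\lambda$ and $\mu$,
\begin{equation}\label{pair}
(\beta_\lambda,\hB_\epsilon\beta_\mu)
=\epsilon\,\lambda(V_\mu)+O(\epsilon^2).
\end{equation}
In particular, the bracket (\ref{bracket}) is skew-symmetric.}

Proof. In order zero, $\hB_0\beta^0=V_\lambda^ae_a$. In order $\epsilon$,
\begin{equation}\label{r}
r_\lambda=\hB_1(f_\sigma\kappa^\sigma)+\hB_0\beta^1
-\Phi_{k^a_q}\,\partial_{X^q}V^a_\lambda
-\Phi_{U^\sigma}V^\sigma_\lambda .
\end{equation}
Pair this with $\kappa^\gamma$ and use
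$\av{\kappa^\gamma\cdot\hB_0\beta^1}
=-\omega^{a\gamma}\av{\beta^1\cdot e_a}$. The result is zero by
(\ref{lift2}), (\ref{P}) and (\ref{Vlambda}). Relation (\ref{pair})
follows from (\ref{lift}) and (\ref{resid}), since $\beta^0_\lambda$ is
orthogonal to $r_\mu$.
\done{Lemma 2.3}

We call $r_\lambda$ the {\it residual}. We say that the {\it solvability
condition} holds at $(k,U)$ if the equation
\begin{equation}\label{solv}
\hB_0w=r_\lambda
\end{equation}
has a smooth solution on $\mathbb T^m$ for every $\lambda$ and for all
values of the $X$-derivatives of the parameters at the given point. By
(\ref{r}), this condition does not depend on the lift. It involves only
finitely many right-hand sides, because the residual of the standard lift
is linear in $y$, $f_X$, $fU_X$ and $fS_{XX}$.

At a point of $\mathcal M$, the residual is orthogonal to the kernel of
$\hB_0$ by (\ref{resid}). So the solvability condition holds there
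automatically whenever $\hB_0$ obeys the Fredholm alternative. This
includes the case $m=0$, the case $m=1$ with an invertible leading
coefficient of $\hB_0$, and non-degenerate ultralocal brackets with any
$m$. In general it is a non-resonance condition, as in
\cite{Sigma,Pseudo}.

Now take three compactly supported covectors $\lambda_1$, $\lambda_2$,
$\lambda_3$ which do not depend on the fields, that is, the differentials
of three linear functionals. Denote the corresponding objects by
$\beta_i$, $V_i$, $\nabla_i$, $R_i$, $r_i$. It is enough to check the
Jacobi identity on linear functionals. So it is equivalent to the
vanishing of all the sums
$$\mathcal J=\cyc\partial_{V_2}\big(\lambda_1(V_3)\big).$$
Put
$$\eta_{12}=\nabla_1\beta_2-\nabla_2\beta_1
+\Gamma_\epsilon(\beta_2,\beta_1).$$
The term of order zero in $\eta_{12}$ is
$f_{1\gamma}f_{2\sigma}\eta^{\gamma\sigma}$, which vanishes by Lemma 2.2.
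Hence $\eta_{12}=\epsilon\,\eta^1_{12}+O(\epsilon^2)$.

\stat{Lemma 2.4}{For any choice of the lifts,
\begin{equation}\label{defect}
\mathcal J=-\int j(X)\,d^dX,\qquad
j=\cyc\av{\eta^1_{12}\cdot r_3}.
\end{equation}
Moreover, the density $j(X)$ itself does not depend on the lifts.}

Proof. By (\ref{jac0}) and (\ref{resid}),
\begin{equation}\label{step1}
\cyc(\beta_1,\hB'_\epsilon[\nabla_2\Phi]\beta_3)
+\epsilon\cyc(\Gamma_\epsilon(\beta_2,\beta_1),R_3)=0 .
\end{equation}
By (\ref{rules}) and the skew-symmetry of $\hB_\epsilon$,
$$(\beta_1,\hB'_\epsilon[\nabla_2\Phi]\beta_3)
=\epsilon\,\partial_{V_2}(\beta_1,\hB_\epsilon\beta_3)
-(\nabla_2\beta_1,\hB_\epsilon\beta_3)
+(\nabla_2\beta_3,\hB_\epsilon\beta_1).$$
Take the cyclic sum and use (\ref{pair}) and (\ref{resid}). Then
(\ref{step1}) becomes
\begin{equation}\label{step2}
\epsilon^2\mathcal J
+\cyc(\nabla_1\beta_2-\nabla_2\beta_1,\nabla_3\Phi)
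+\epsilon\cyc(\eta_{12},R_3)=O(\epsilon^3).
\end{equation}
In the middle sum, collect the terms containing $\beta_2$. By
(\ref{rules}) and (\ref{lift}), they give
\begin{multline*}
(\nabla_1\beta_2,\nabla_3\Phi)-(\nabla_3\beta_2,\nabla_1\Phi)\\
=\epsilon\,\partial_{V_1}(\beta_2,\nabla_3\Phi)
-\epsilon\,\partial_{V_3}(\beta_2,\nabla_1\Phi)
-\epsilon\,(\beta_2,\nabla_{[V_1,V_3]}\Phi)\\
=\epsilon^2\Big(\partial_{V_1}\big(\lambda_2(V_3)\big)
-\partial_{V_3}\big(\lambda_2(V_1)\big)
-\lambda_2([V_1,V_3])\Big)+O(\epsilon^3).
\end{multline*}
The coefficient of $\epsilon^2$ vanishes, because $\lambda_2$ does not
depend on the fields. The terms containing $\beta_1$ and $\beta_3$ are
treated in the same way. The coefficient of $\epsilon^2$ in (\ref{step2})
now gives (\ref{defect}).

The density $j$ involves only the terms $\beta_i^0$ and $\beta_i^1$ of
the lifts. By (\ref{lift2}), two choices of $\beta^1_3$ differ by a local
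expression $w$ with $\av{w\cdot e_a}=0$. For any smooth function
$\chi(X)$, the change $\beta^1_3\to\beta^1_3+\chi w$ also gives a lift of
$\lambda_3$. It adds
$$\chi\,\hB_0w,\qquad
\chi\left(V_2^a\partial_aw+\Gamma_0(w,\beta^0_2)\right),\qquad
\chi\left(-V_1^a\partial_aw+\Gamma_0(\beta^0_1,w)\right)$$
to $r_3$, $\eta^1_{23}$ and $\eta^1_{31}$ respectively, and changes
nothing else in $j$. No derivatives of $\chi$ occur. So $j$ changes by
$\chi\Delta$, where $\Delta(X)$ does not depend on $\chi$. Since
$\mathcal J$ is unchanged, $\int\chi\Delta\,d^dX=0$ for all $\chi$, and
therefore $\Delta=0$. The same argument applies in turn to the other two
lifts.
\done{Lemma 2.4}

We can now state the main result.

\stat{Theorem 2.1}{Let (\ref{oper}) be a local Poisson operator with
invariant coefficients, and let $\Lambda$ be a family with $m$ phases and
$n_2$ pseudo-phases which has a frame. Suppose that the solvability
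condition holds on a set $\mathcal S\subset\mathcal M$ which is dense in
the space of parameters. Then:

1) The bracket (\ref{bracket})--(\ref{P}) satisfies the Jacobi identity
for all values of the parameters.

2) It does not depend on the choice of the parameters $U$ or of the
origin of the phases on $\Lambda$.

3) If $\Lambda$ is a family of solutions of (\ref{syst}), the Whitham
system is Hamiltonian with respect to this bracket, with the Hamiltonian
$$H_{av}=\int\av{(P_H)_0}(S_X,U)\,d^dX .$$}

Proof. 1) Fix the fields $(S,U)$ and a point $X_0$ at which
$(k,U)\in\mathcal S$. Start with the standard lifts, and choose functions
$w_i(\theta)$ with $\hB_0w_i=-r_i$ at $X_0$. At this point
$$\omega^{a\gamma}\av{w_i\cdot e_a}
=-\av{\kappa^\gamma\cdot\hB_0w_i}=\av{\kappa^\gamma\cdot r_i}=0 ,$$
so $\av{w_i\cdot e_a}=0$ by the rank condition. Add to $\beta^1_i$ the
term
$$\chi(X)\left(w_i-\av{w_i\cdot e_a}\,\zeta^a\right),$$
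where $\chi$ has compact support and $\chi(X_0)=1$. We obtain new lifts
whose residuals vanish at $X_0$. By Lemma 2.4, $j(X_0)=0$ for the
standard lifts as well.

For the standard lifts, $j$ is a smooth function of $(k,U)$, of finitely
many of their derivatives, and of the jets of the $\lambda_i$. We have
shown that it vanishes whenever $(k,U)\in\mathcal S$. Since $\mathcal S$
is dense, $j\equiv0$, and so $\mathcal J=0$.

2) A change $U\to\tilde U(k,U)$ multiplies the frame by the Jacobi matrix
$\partial\tilde U/\partial U$ and preserves its span. Definition 2.2 and
formula (\ref{pair}) use only this span and make no reference to
coordinates. So the bracket is unchanged.

Next, replace $\theta$ by $\theta+\theta_0(k,U)$ in $\Phi$ and in the
frame. The functions $\omega^{a\gamma}$ and $b^{\gamma q}_a$ do not
change. After the shift is removed under the sign of the mean value,
$D_q$ is replaced by
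$D_q+\epsilon(\partial_{X^q}\theta^a_0)\partial_a$. So $\hB_1$ acquires
the term $(\partial_{X^q}\theta_0^a)\,\partial^*_{k^a_q}\hB_0$. By
Lemma 2.2, this term does not contribute to (\ref{P}).

3) For compactly supported $V$, integration by parts gives
$$(E_\epsilon,\nabla_V\Phi)=\int\av{\nabla_V(P_H)_\epsilon}\,d^dX
=\epsilon\,\partial_VH_{av}+O(\epsilon^2).$$
Together with Lemma 2.1, this shows that $E_\epsilon$ is a lift of the
differential of $H_{av}$. Let $V_H$ and $r_H$ be the corresponding vector
and residual, and put $W=(S_T,U_T)-V_H$. By Lemma 2.3, the discrepancy
$\epsilon\varphi_T-F$ of (\ref{ansatz}) equals
$$\nabla_W\Phi-\epsilon\,r_H+O(\epsilon^2).$$
By (\ref{nablaPhi}), its term of order zero vanishes if and only if
$W^a=0$. Its term of order $\epsilon$ is then
$\Phi_{U^\sigma}W^\sigma-r_H$, whose product with $\kappa^\gamma$ is
$W^\gamma$. So the Whitham system is exactly the system $W=0$.
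\done{Theorem 2.1}

Combining Theorem 2.1 with Proposition 2.1 and the remark after
(\ref{solv}), we get a statement with no separate solvability hypothesis.

\stat{Corollary 2.1}{Let $\Lambda$ satisfy the hypotheses of
Proposition 2.1. Suppose that either $m=1$ and $\hB_0$ has an invertible
leading coefficient, or the bracket is ultralocal and non-degenerate.
Then the regular Whitham system is Hamiltonian with respect to the
Poisson bracket (\ref{bracket}), for any $d$ and $n_2$.}

It remains to compare our construction with the earlier ones.

\stat{Proposition 2.2}{Let $I^\gamma=\int P^\gamma\,d^dx$,
$\gamma=1,\dots,M+s$, be commuting functionals with invariant densities,
and let $U^\gamma=\av{P^\gamma_0}$ serve as parameters on $\Lambda$.
Suppose that their flows shift the phases on $\Lambda$ with a frequency
matrix of rank $M$, and that the span of their gradients contains the
kernel of $\hB_0$ for a dense set of parameters. Then the gradients form
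the frame, and (\ref{P}) coincides with (\ref{DN}).

Furthermore, the hypotheses of Theorem 2.1 of \cite{Pseudo} imply those
of our Theorem 2.1, and the two brackets coincide.}

Proof. Put $\kappa^\gamma=(\delta I^\gamma/\delta\varphi)_0$. The first
two relations in (\ref{frame}) follow by differentiating
$\av{P^\gamma_0}$ with respect to $U$ and to the phase shifts. The other
requirements of Definition 2.1 are assumed.

As in part 3 of Theorem 2.1, the gradient of
$\int f_\gamma(X)\av{P^\gamma_\epsilon}\,d^dX$ is a lift of the covector
$(0,f_\gamma)$. For two such lifts, the left side of (\ref{pair}) is
computed from the brackets of the densities. Since
$\av{D_qQ_\epsilon}=\epsilon\,\partial_{X^q}\av{Q_\epsilon}$, its term of
order $\epsilon$ is given by (\ref{DN}).

In \cite{Pseudo} there is a larger set of integrals $I^\nu$, whose values
$U^\nu$ together with the $p^j_q$ are coordinates on $\Lambda$. It is
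shown there that $M+s$ of them can be taken as the $I^\gamma$ above, and
that their gradients span the gradients of all the $I^\nu$. So we only
have to compare the solvability conditions.

The condition in \cite{Pseudo} concerns the functionals
$$\int f_\nu\av{P^\nu_\epsilon}\,d^dX\qquad\mbox{and}\qquad
\epsilon\int y_j\av{\phi^j}\,d^dX .$$
Their gradients are lifts of the differentials $\lambda$ of
$\int f_\nu U^\nu d^dX$ and $\int y_jS^{m+j}d^dX$. The right-hand sides
used there are the first-order terms of the brackets of these functionals
with the constraints that define the submanifold (\ref{ansatz}). Such a
bracket is the Hamiltonian vector $\hB_\epsilon\beta_\lambda$ minus its
component along the submanifold, which is
$\nabla_{V_\lambda+O(\epsilon)}\Phi$. By (\ref{resid}), its first-order
term is $r_\lambda$ plus a combination of the $e_a$. The $e_a$ lie in the
range of $\hB_0$, so (\ref{solv}) is solvable for these $\lambda$.

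Finally, $U^\gamma$ and $k^a_q$ are functions of $(U^\nu,p^j_q)$. So sums
of these covectors include all covectors $\int f\,\delta U^\gamma d^dX$
and $\int f\,\partial_{X^q}\delta S^a\,d^dX$. These realize arbitrary
values of $y$, $f$ and $f_X$ at a given point, which is all that
(\ref{solv}) involves.
\done{Proposition 2.2}

\section{The current algebra. Systems with two first integrals.}

Let $d=m=1$ and $n_2=0$. Let $\varphi$ take values in
$\mathfrak g=so(\ell)$, $\ell\ge4$, with the scalar product
$-\frac12{\rm tr}$. We consider the bracket of the affine current algebra,
\begin{equation}\label{KM}
\hB=\partial_x+{\rm ad}_\varphi .
\end{equation}
Its annihilators are the Floquet exponents of this operator
\cite{PS}, which are nonlocal.

Number the standard orthonormal basis of elementary skew-symmetric
matrices by the edges $i$ of the complete graph on $\ell$ vertices. The
structure constants $C_{ijp}$ are totally skew-symmetric. They equal
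$\pm1$ if the edges $i,j,p$ form a triangle and vanish otherwise. Let
$\mathfrak t$ be the Cartan subalgebra spanned by the basis elements
$t_1,\dots,t_s$ of $s=[\ell/2]$ disjoint edges. The roots $\alpha$ are
taken real, so that ${\rm ad}_z$, $z\in\mathfrak t$, has the eigenvalues
$i\alpha(z)$.

Consider a family of the form
\begin{equation}\label{floq}
\Phi=g^{-1}Ng+k\,g^{-1}g_\theta,\qquad N=N^lt_l,\qquad k\ne0,
\end{equation}
where $g(\theta)\in SO(\ell)$ is $2\pi$-periodic, $g$ and $N$ depend
smoothly on the parameters, and $\alpha(N)\notin k\mathbb Z$ for all
roots. Put $P=\frac12\av{\Phi\cdot\Phi}$.

\stat{Proposition 3.1}{Let $(k,P,N)$ be coordinates on a family
(\ref{floq}). Then Theorem 2.1 applies to it. In the variables $S$, $N^l$
and $Q=(P-\frac12|N|^2)/k$, the only nonzero averaged brackets are
\begin{equation}\label{KMav}
\{S(X),Q(Y)\}=\delta(X-Y),\qquad
\{N^l(X),N^j(Y)\}=\delta^{lj}\,\delta'(X-Y).
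\end{equation}}

Proof. We have $\hB_0(g^{-1}wg)=g^{-1}(kw_\theta+[N,w])g$. So the kernel
of $\hB_0$ is spanned by the functions $\kappa^l=g^{-1}t_lg$, and its
range is their orthogonal complement. Put $\kappa^P=\Phi$. Then
$\hB_0\kappa^P=k\Phi_\theta$, and all the $\kappa$ are orthogonal to
$\Phi_\theta$. Variation of (\ref{floq}) gives
\begin{equation}\label{dPhi}
\delta\Phi=g^{-1}\delta N\,g+\hB_0(g^{-1}\delta g)
+\delta k\;g^{-1}g_\theta ,
\end{equation}
and therefore
\begin{equation}\label{dN}
\av{\kappa^l\cdot\delta\Phi}=\delta N^l+b^l\,\delta k,\qquad
b^l=\av{t_l\cdot g_\theta g^{-1}},\qquad
\av{\kappa^P\cdot\delta\Phi}=\delta P .
\end{equation}
Thus $(\kappa^P,\kappa^l)$ is a frame, with $\omega^P=k$, $\omega^l=0$
and $b^P=0$. The solvability condition holds everywhere.

Here $\hB_1=\partial_X$. We have
$\av{\kappa^l\cdot\Phi}=N^l+kb^l$, and
$\kappa^l\cdot\kappa^j_X=\kappa^l\cdot[\kappa^j,g^{-1}g_X]=0$ because
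$[\kappa^l,\kappa^j]=0$. Formulas (\ref{P}) and (\ref{dN}) then give
$$\hat P^{PP}f=2Pf_X+P_Xf,\qquad \hat P^{lP}f=(N^lf)_X,\qquad
\hat P^{lj}f=\delta^{lj}f_X .$$
Together with $\{S,P\}=k\,\delta$ and $\{S,N^l\}=0$, these are exactly
the brackets which (\ref{KMav}) gives for $S$, $N^l$ and
$P=S_XQ+\frac12|N|^2$.
\done{Proposition 3.1}

Hence, for any local Hamiltonian whose travelling waves form such a
family, the Whitham system is
$$S_T=\mathcal H_Q,\qquad Q_T=(\mathcal H_k)_X,\qquad
N^l_T=(\mathcal H_{N^l})_X ,$$
where $\mathcal H(k,Q,N)=\av{(P_H)_0}$.

To see that this goes beyond the earlier procedures, take
\begin{equation}\label{example}
P_H=h(\varphi)=\frac16\sum_i(\varphi^i)^3,\qquad
\varphi_t=(\nabla h)_x+[\varphi,\nabla h].
\end{equation}

\stat{Proposition 3.2}{1) System (\ref{example}) has a complete regular
family of one-phase solutions, with $s=[\ell/2]$ additional parameters,
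which satisfies the hypotheses of Proposition 3.1.

2) If a translation-invariant local first integral of (\ref{example}) has
a density which is real-analytic on the jet space, then its gradient is a
linear combination of the gradients of $H$ and of
$\frac12\int|\varphi|^2dx$.}

Proof. 1) For a wave $\varphi(x+ct)$, put $W=\nabla h(\varphi)-c\varphi$.
The equation becomes $W_x=[W,\varphi]$. Let $z\in\mathfrak t$, and let
$c$ differ from $0$ and from all the $z^i$. Near $\varphi=z$, we can
express $\varphi$ as the gradient of the Legendre transform of
$h-\frac c2|\varphi|^2$. So the equation is a Hamiltonian system on the
adjoint orbits.

The points of $\mathfrak t$ are equilibria, and if $W(z)$ is regular they
parametrize the nearby orbits. The Hessian of $h$ at $z$ vanishes on
$\mathfrak t^\perp$. So the linearized equation on the orbit is
$c\psi_x=[\psi,\nabla h(z)]$, and its frequencies are
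$\alpha(\nabla h(z))/c$.

Fix a root $\alpha_0$ and put $k_0=\alpha_0(\nabla h(z))/c$. For generic
$(z,c)$, the element $W(z)$ is regular, $k_0\ne0$,
$\partial k_0/\partial z\ne0$, and
$$\alpha(\nabla h(z))/c\notin k_0\mathbb Z\quad(\alpha\ne\pm\alpha_0),
\qquad \alpha(z)\notin k_0\mathbb Z\quad(\mbox{all }\alpha).$$
The Lyapunov centre theorem \cite[\S16]{SM} gives a family of periodic
solutions issuing from a non-resonant pair of imaginary eigenvalues. It
is obtained from the implicit function theorem, so it is smooth in the
parameters. In our case the family is
$$\Phi=z+\varrho\,\psi(\theta)+O(\varrho^2),\qquad
k=k_0+O(\varrho),\qquad \omega=ck .$$
It is smooth in $(z,c,\varrho)$, and $\psi$ is a unit vector rotating
uniformly in the root plane of $\alpha_0$.

For small $\varrho$ the monodromy of (\ref{KM}) is a regular element. So
Floquet's theorem gives (\ref{floq}) with smooth
$g=1+\varrho\,\xi+O(\varrho^2)$ and $N=z+O(\varrho)$. By (\ref{dPhi}),
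$$\psi=N_\varrho|_{\varrho=0}+k_0\xi_\theta+[z,\xi].$$
Hence $N=z+O(\varrho^2)$, and $\xi_\theta$ is a nonzero multiple of
$\psi$. Also $b^l=O(\varrho^2)$, so (\ref{dN}) gives
$$\partial_\varrho\left(P-\tfrac12|N|^2\right)
=\av{k\,g^{-1}g_\theta\cdot\Phi_\varrho}+k_\varrho N^lb^l
=\varrho\,k_0\av{\xi_\theta\cdot\psi}+O(\varrho^2).$$
Thus $P-\frac12|N|^2$ is a nonzero multiple of $\varrho^2$, up to
$O(\varrho^3)$. Since $\partial k_0/\partial c\ne0$, the Jacobian of the
map $(c,z,\varrho)\to(k,N,P)$ is a nonzero multiple of $\varrho$, up to
$O(\varrho^2)$. So $(k,P,N)$ are local coordinates for small $\varrho>0$.

It remains to check Definition 1.1. The values $k$ and $\omega=ck$ are
independent, because $\partial k_0/\partial z\ne0$. The kernel of $\hL$
consists of the periodic solutions of the equation in variations at fixed
$c$. By the non-resonance conditions, for small $\varrho$ the multiplier
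$1$ of this equation has algebraic multiplicity at most $s+2$. Varying
$z$ so that $k$ changes gives a linearly growing solution in the same
generalized eigenspace. Hence $\dim\ker\hL\le s+1$. The operator $\hL$
has an invertible leading coefficient, so also
$\dim\ker\hL^\dagger\le s+1$. These two kernels are therefore spanned by
$(\Phi_\theta,\Phi_{n^l})$ and by the frame, respectively.

2) The gradient $G$ of a first integral satisfies $G_t+F'^\dagger G=0$.
Give the $j$-th derivative of $\varphi$ the weight $j+1$. The right-hand
side of (\ref{example}) is homogeneous. Expanding the density at the zero
jet, we may therefore assume that $G$ is a nonzero homogeneous polynomial
of some weight $K\ge0$.

Let $\bar G$ be the part of $G$ of lowest polynomial degree. It satisfies
the same equation for the quadratic part
$\varphi^i_t=\varphi^i\varphi^i_x$ of the system. That is, for each $i$
(no summation),
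$$\mathcal D_i\bar G_i=0,\qquad
\mathcal D_i=\partial_t-\varphi^i\partial_x .$$
Suppose that $\bar G_i$ depends on $\varphi^p$, $p\ne i$, or on its
derivatives, and let $\varphi^p_j$ be the highest derivative which
occurs. The coefficient of $\varphi^p_{j+1}$ in $\mathcal D_i\bar G_i$ is
$(\varphi^p-\varphi^i)\,\partial\bar G_i/\partial\varphi^p_j\ne0$, a
contradiction.

So $\bar G_i$ is a polynomial in $u_j=\partial_x^j\varphi^i$. We have
$\mathcal D_iu_0=0$, $\mathcal D_iu_1=u_1^2$, and, for $j\ge2$,
$$\mathcal D_iu_j=(j+1)\,u_1u_j
+\mbox{a polynomial in }u_2,\dots,u_{j-1}.$$
Order the monomials lexicographically, with higher derivatives
dominating, and let $\prod u_j^{n_j}$ be the leading monomial of
$\bar G_i$. The coefficient of $u_1\prod u_j^{n_j}$ in
$\mathcal D_i\bar G_i$ is a nonzero multiple of
$n_1+3n_2+4n_3+\dots$. This sum must vanish, so $\bar G_i$ contains no
derivatives, and $\bar G_i=\mu_i(\varphi^i)^K$ with constant $\mu_i$.
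Since $K$ is the largest possible degree in weight $K$, we have
$G=\bar G$.

Both $G\cdot F$ and $G\cdot(\nabla h)_x$ are total derivatives. So
$G\cdot[\varphi,\nabla h]$ is one too, and it must vanish, since it
contains no derivatives:
$$\sum_{i,j,p}C_{ijp}\,\mu_p\,\varphi^i(\varphi^j)^2(\varphi^p)^K=0 .$$
For $K=0$ and for $K\ge3$, different terms give different monomials, so
all $\mu_p$ vanish. For $K=1$ and $K=2$, the relation says that
$\mu_i=\mu_p$ for any two edges of a triangle, so all $\mu_p$ are equal.
This gives $G\propto\varphi$ and $G\propto\nabla h$, respectively.
\done{Proposition 3.2}

For this family, the procedure of \cite{Pseudo} requires $s+2$ independent
local integrals, and that of \cite{Minimal} requires $s+1\ge3$. Among
functionals with analytic densities there are only two, however large $s$
is. Theorem 2.1 nevertheless applies, and gives the Whitham system the
Hamiltonian structure (\ref{KMav}).

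\begin{thebibliography}{99}

\bibitem{BMR} S. Benzoni-Gavage, C. Mietka, L.M. Rodrigues, Modulated
equations of Hamiltonian PDEs and dispersive shocks, arXiv:1911.10067.

\bibitem{Courant} T.J. Courant, Dirac manifolds, Trans. Amer. Math. Soc.
{\bf 319} (1990), 631--661.

\bibitem{DN1} B.A. Dubrovin, S.P. Novikov, Hamiltonian formalism of
one-dimensional systems of hydrodynamic type and the Bogolyubov--Whitham
averaging method, Soviet Math. Dokl. {\bf 27} (1983), 665--669.

\bibitem{DN2} B.A. Dubrovin, S.P. Novikov, Hydrodynamics of weakly
deformed soliton lattices. Differential geometry and Hamiltonian theory,
Russian Math. Surveys {\bf 44}:6 (1989), 35--124.

\bibitem{Luke} J.C. Luke, A perturbation method for nonlinear dispersive
wave problems, Proc. Roy. Soc. London A {\bf 292} (1966), 403--412.

\bibitem{Izv} A.Ya. Maltsev, The conservation of the Hamiltonian
structures in Whitham's method of averaging, Izv. Math. {\bf 63} (1999);
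arXiv:solv-int/9611008.

\bibitem{Sigma} A.Ya. Maltsev, Whitham's method and Dubrovin--Novikov
bracket in single-phase and multiphase cases, SIGMA {\bf 8} (2012), 103;
arXiv:1203.5732.

\bibitem{MultiD} A.Ya. Maltsev, The multi-dimensional Hamiltonian
structures in the Whitham method, J. Math. Phys. {\bf 54} (2013);
arXiv:1211.5756.

\bibitem{Pseudo} A.Ya. Maltsev, The averaging of multi-dimensional Poisson
brackets for systems having pseudo-phases, arXiv:1402.3686.

\bibitem{Minimal} A.Ya. Maltsev, On the minimal set of conservation laws
and the Hamiltonian structure of the Whitham equations, J. Math. Phys.
{\bf 56} (2015); arXiv:1403.3935.

\bibitem{Canon} A.Ya. Maltsev, On the canonical forms of the
multi-dimensional averaged Poisson brackets, J. Math. Phys. {\bf 57}
(2016); arXiv:1502.04468.

\bibitem{MalPav} A.Ya. Maltsev, M.V. Pavlov, On Whitham's averaging
method, Funct. Anal. Appl. {\bf 29} (1995); arXiv:nlin/0306053.

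\bibitem{Olver} P.J. Olver, Applications of Lie Groups to Differential
Equations, 2nd ed., Springer, 1993.

\bibitem{PS} A. Pressley, G. Segal, Loop Groups, Oxford University Press,
1986.

\bibitem{SM} C.L. Siegel, J.K. Moser, Lectures on Celestial Mechanics,
Springer, 1971.

\bibitem{Whitham} G.B. Whitham, Linear and Nonlinear Waves, Wiley, 1974.

\end{thebibliography}

\end{document}
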